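\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ht}{Ht}

\begin{document}
\title{Sharp descent for integral points on moduli of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
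We determine when the integral points on a moduli space of $\SL_2$-local systems on a surface form finitely many mapping class group orbits. This extends Whang's finiteness theorem into the degenerate locus, with a height bound whose dependence on the boundary traces is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{\unskip}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary curves $c_1,\dots,c_n$, where $3g+n-3>0$, and let $\Gamma$ be its pure mapping class group. For $k\in\Z^n$, write $X_k$ for the moduli space of $\SL_2(\C)$-local systems on $\Sigma$ whose trace along $c_i$ is $k_i$. We identify its points with semisimple representations $\rho$ of $\pi_1\Sigma$. The set $X_k(\Z)$ consists of those whose traces are all integers.

Whang \cite[Theorem 1.1]{W1} proved that the nondegenerate points of $X_k(\Z)$ fall into finitely many $\Gamma$-orbits. A point is \emph{degenerate} if it lies in the image of a nonconstant morphism $\mathbb A^1\to X_k$. By \cite[Theorem 1.1]{W2}, this includes every point with trace $\pm2$ along an essential curve, that is, a simple closed curve which is neither contractible nor peripheral. We show that a much smaller set is responsible for any failure of finiteness.

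Call an integral point \emph{real} if it is conjugate into $\SL_2(\R)$. Its \emph{monodromy group} $H_\rho\leq\PSL_2(\R)$ is then discrete. The other integral points have finite image (Lemma \ref{arith}). A matrix is \emph{parabolic} if it has trace $\pm2$ and is not central. We say that an integral point
\begin{itemize}
\item is \emph{compressible} if it has monodromy $\pm1$ along a simple closed curve which is nonseparating, or which has noncentral monodromy on both sides;
\item has a \emph{cuspidal pair} if two boundary curves of $\Sigma$ with parabolic monodromy lie on an embedded pair of pants with abelian monodromy;
\item is \emph{flexible} if it has a cuspidal pair, or if it is real and compressible and $H_\rho$ has infinite covolume.
\end{itemize}
All other integral points are \emph{inflexible}.

\begin{theorem}\label{t1}
The inflexible points of $X_k(\Z)$ form finitely many $\Gamma$-orbits. Every flexible point lies on an irreducible algebraic curve in $X_k$ whose integral points meet infinitely many $\Gamma$-orbits.
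\end{theorem}

Thus $\Gamma\backslash X_k(\Z)$ is finite if and only if there is no flexible point. A flexible point has trace $\pm2$ along an essential curve, so Theorem \ref{t1} contains Whang's finiteness theorem. Here are two cases in which it gives more. If at most one $k_i$ equals $\pm2$, then the integral points whose monodromy group is a lattice form finitely many orbits, whether or not they are degenerate. If $(g,n)$ is $(0,4)$, $(0,5)$ or $(1,2)$ and the $|k_i|$ are distinct, then all of $X_k(\Z)$ consists of finitely many orbits, since a central essential curve or a cuspidal pair would force two of the $|k_i|$ to agree.

\subsection{Main results}
We deduce Theorem \ref{t1} from a height bound. A \emph{spine} of $\Sigma$ is a graph in its interior, with all valences at least $3$, whose complement is a collar of $\partial\Sigma$, or a disk if $n=0$. Choosing unimodular frames for a local system at the vertices assigns a transport matrix $M_e\in\SL_2(\C)$ to each edge. With $\|\cdot\|$ the operator norm, put
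$$\Ht(\rho)=\inf\prod_e\|M_e\|^2,\qquad \kk=\prod_{i=1}^n\max\{1,|k_i|\},\qquad N=2g+n-2,$$
the infimum being over all spines and frames. The height is $\Gamma$-invariant, and the orbit of $\rho$ has a representative whose coordinates are polynomially bounded in $\Ht(\rho)$ (Lemma \ref{north}). Sections \ref{s3} and \ref{s4} prove the following analogue of Hermite's inequality for reduced bases of a lattice.

\begin{theorem}\label{t2}
There is an effective absolute constant $C$ such that every inflexible $\rho\in X_k(\Z)$ satisfies
$$2^{-n}\kk\leq\Ht(\rho)\leq C^{N^2}\kk.$$
If $\rho$ is also incompressible, in particular if it is nondegenerate, then $\Ht(\rho)\leq C^N\kk$.
\end{theorem}

The dependence on $k$ is therefore optimal at every inflexible point. The factor $C^N$ is optimal up to the value of $C$ (see the remark ending Section \ref{s5}). We do not know whether it also suffices for compressible points with lattice monodromy.

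The proof gives a finiteness criterion with no exceptional set. For a real point $\rho$, let $w(\rho)$ be the largest $m$ such that some parabolic boundary monodromy is an $m$th power in $H_\rho$. Put $w(\rho)=1$ if no boundary monodromy is parabolic.

\begin{theorem}\label{t3}
A set of real points of $X_k(\Z)$ meets finitely many $\Gamma$-orbits if and only if $w$ is bounded on it and its monodromy groups fall into finitely many conjugacy classes.
\end{theorem}

Section \ref{s5} contains two applications. The first is a polynomial search bound. For fixed $\Sigma$, it places the problem of deciding whether $X_k(\Z)$ is nonempty in NP.

\begin{theorem}\label{t4}
If $X_k(\Z)$ is nonempty, then it contains a point of height at most $(2^N\kk)^{CN}$, where $C$ is an effective absolute constant.
\end{theorem}

\begin{theorem}\label{t5}
On a closed surface of genus $g\geq2$, the number of $\Gamma$-orbits of nondegenerate integral points is $g^{2g}e^{O(g)}$. The same holds for incompressible integral points.
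\end{theorem}

\subsection{Diophantine remarks}
The argument of \cite{W1} uses harmonic maps and a compactness criterion. It covers all integral points with no trace $\pm2$ along an essential curve, and states no height bound for general $\Sigma$. For the one-holed torus, finiteness for all $k\neq2$ goes back to the descent of Markoff, Hurwitz and Mordell, and Ghosh and Sarnak \cite{GS} gave explicit fundamental sets. Shin \cite{Sh} developed a reduction theory for the four-holed sphere. Whang \cite{W3} has announced that $X_k(\Z)$ is effectively finitely generated in a suitable sense, by combining descent with results on arithmetic groups, and that its nonemptiness is decidable. The contribution of Theorem \ref{t4} is the polynomial bound. Baldi and Lam \cite{BL} showed that finiteness fails over $\Z[S^{-1}]$, for nonempty $S$, already on the Teichm\"uller component of the four-punctured sphere.

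Our proofs do not use the descent results of \cite{W1}, but they borrow from geometric group theory. Cancellation along a graph in a surface underlies Culler's treatment of quadratic equations in free groups \cite{Cu} and its extensions to hyperbolic groups \cite{GL,KMTV}. Those works fix the target group and measure word length, whereas here the group varies, may have cusps, and only traces are prescribed. Length-minimizing graphs were used by White \cite{Wh} and Souto \cite{So}. The alternative between shortening and splitting as a free product, used in Proposition \ref{central}, is in the spirit of Nielsen reduction as developed by Kapovich and Weidmann \cite{KW}. The growth rate $g^{2g}$, and its realization by covers, appear in the counts of arithmetic surfaces in \cite{BGLS} and of surface subgroups in \cite{KM}.

\section{Background}\label{s2}

Curves on surfaces are simple and closed. The letter $C$ denotes an effective absolute constant, whose value may change from line to line. We fix $\epsilon=1/10$.

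\subsection{Integral local systems}
Throughout, $\Lambda\leq\SL_2(\R)$ denotes the norm one group of a maximal order in an indefinite quaternion algebra over $\Q$, and $\bar\Lambda$ its image in $\PSL_2(\R)$. The discriminant $\dd$ of the algebra determines $\Lambda$ up to conjugation by $\PGL_2(\R)$. The group $\bar\Lambda$ is a lattice of covolume $\frac\pi3\varphi(\dd)$. It is cocompact if $\dd>1$, and we take $\Lambda=\SL_2(\Z)$ if $\dd=1$. See \cite{Vo} for these facts.

\begin{lemma}\label{arith}
An integral point has finite image or is conjugate into some $\Lambda$. A reducible integral point is conjugate into $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
If $\rho$ is irreducible, its image contains a basis of $M_2(\C)$, and lies in the $\Z$-span of the dual basis for the trace form. Hence the image spans an order in a quaternion algebra over $\Q$. If the algebra is definite, the image is finite. Otherwise we enlarge the order to a maximal one.

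Let $\rho=\lambda\oplus\lambda^{-1}$, where we may assume that some $\lambda(\gamma_0)\neq\pm1$. The traces of $\gamma$ and $\gamma\gamma_0$ determine $\lambda(\gamma)$ linearly. So $\lambda$ takes values in the norm one units of the quadratic field $\Q(\lambda(\gamma_0))$, and these act on its ring of integers.
\end{proof}

\subsection{Hyperbolic geometry}
We refer to \cite{Be} for trigonometry and Fuchsian groups. Recall that each side of a triangle in $\HH$ lies within distance $1$ of the other two.

A subgroup of $\bar\Lambda$ is \emph{unipotent} if it is trivial or generated by a parabolic element. The stabilizer of a parabolic fixed point is unipotent. For $u$ parabolic, let $B_u$ be the open horoball which becomes $\{\operatorname{Im}z>1\}$ when $u$ is conjugated to $z\mapsto z\pm1$. Then $u$ moves a point at depth $t\geq0$ in $\overline{B_u}$ by a distance between $e^{-t-1}$ and $e^{-t}$, and it moves every point outside $B_u$ by more than $1/2$. Each $\langle u\rangle$-orbit in $\overline{B_u}$ comes within $1$ of every point of its horocycle. We call a point of $\HH$ \emph{thick} if it lies in no $B_u$ with $u\in\bar\Lambda$.

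\begin{lemma}\label{elts}
The following hold in $\bar\Lambda$, where $\ell$ denotes translation length.
\begin{enumerate}
\item A hyperbolic element $\gamma$ has $\ell(\gamma)>1$ and $e^{\ell(\gamma)/2}\leq|\tr\gamma|$. An elliptic element moves each point by at least its distance to the fixed point.
\item If $\gamma$ is hyperbolic or elliptic and $z$ is the midpoint of $[x,\gamma x]$, then $d(z,\gamma z)\leq\ell(\gamma)+2$.
\item A nonempty connected set invariant under a nonunipotent subgroup contains a thick point.
\item If no parabolic element of a subgroup moves $q$ by less than $1/8$, then at most three elements of that subgroup do.
\end{enumerate}
\end{lemma}

\begin{proof}
Hyperbolic elements have $2\cosh(\ell/2)=|\tr\gamma|\geq3$, and elliptic elements have order $2$ or $3$. This gives (1). In (2), the distance $r$ from $z$ to the axis satisfies $\tanh r\leq1/\cosh(\ell/2)\leq2/3$, or the distance to the fixed point satisfies $\tanh r\leq\cos(\pi/3)$. So $r<1$.

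For (3), conjugate two parabolic elements with different fixed points to $z+1$ and $z/(cz+1)$. Their product has trace $\pm(2+c)$, so $|c|\geq1$ and their horoballs are disjoint. A connected set with no thick point thus lies in horoballs with a single center, which its stabilizer must fix.

In (4), the elements in question are elliptic or trivial. Two with different fixed points would have a hyperbolic commutator moving $q$ by less than $1/2$, contrary to (1). The stabilizer of a point has order at most $3$.
\end{proof}

\begin{lemma}\label{convex}
Let $W\subset\HH$ be closed and convex.
\begin{enumerate}
\item If a geodesic ray starting in $W$ is at distance $1$ from $W$ at time $t_0$, then the half-plane beyond its perpendicular at time $t_0+t$ is at distance at least $t$ from $W$.
\item A convex set at distance at least $R>0$ from $W$ has nearest point projection to $W$ of diameter at most $2/\sinh R$.
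\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may enlarge $W$ to a half-plane. If the ray crosses its boundary at time $t_*$ and angle $\theta$, then $\sin\theta\sinh(t_0-t_*)=\sinh1$. The distance $\delta$ in question satisfies $\cosh\delta=\sin\theta\cosh(t_0+t-t_*)\geq e^t$.

(2) If $z,z'$ project to $q,q'$, then $[z,z']$ meets the perpendiculars to $[q,q']$ at both ends. Its distance $r\geq R$ to the midpoint of $[q,q']$ therefore satisfies $\sinh r\sinh(d(q,q')/2)\leq1$.
\end{proof}

For a finitely generated group $H\leq\bar\Lambda$, let $r(H)$ be the infimum of those $r$ for which there is a point $x$ such that $H$ is generated by elements moving $x$ by at most $r$. This is a conjugacy invariant. We use the ping-pong lemma in the following form.

\begin{lemma}\label{ping}
Let $D_1,D_2$ be closed half-planes which cover $\HH$ and whose boundaries are at distance $\Delta>0$. For $i=1,2$, let $H_i\leq\bar\Lambda$ be finitely generated, with the sets $hD_i$, $h\in H_i$, pairwise disjoint. Suppose that either
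\begin{enumerate}
\item $H=\langle H_1,H_2\rangle$, and both $H_i$ are nontrivial; or
\item $H=\langle H_1,b\rangle$, where $b\in\bar\Lambda$, $bH_2b^{-1}=H_1$, and $D_1\cap hbD_2=\emptyset$ for all $h\in H_1$.
\end{enumerate}
Then $H$ has infinite covolume and $r(H)\geq\Delta/2$.
\end{lemma}

\begin{proof}
The free product $H_1*H_2$ or $H_1*\Z$ acts simply transitively on the edges of its Bass--Serre tree. Assign $D_1$ to the base edge directed away from the vertex of $H_1$, assign $D_2$ to its reverse, and extend equivariantly to an assignment $e\mapsto D(e)$. By hypothesis, distinct edges leaving a vertex receive disjoint half-planes. So if $e'$ follows $e$ without backtracking, then $D(e')\subset D(e)\setminus D(\bar e)$. Hence the free product maps isomorphically to $H$, and the translates of $S=D_1\cap D_2$ are pairwise disjoint. The strip $S$ has infinite area, which gives the first claim.

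Some element translates along a line of the tree through the base edge, and its powers carry any $x$ to both sides of $S$. If $H$ is generated by elements moving $x$ by at most $r$, then a chain in $Hx$ with steps at most $r$ crosses $S$. At most one point of $Hx$ lies in $S$, so $\Delta\leq2r$.
\end{proof}

\subsection{Heights}
\begin{lemma}\label{north}
We have $\Ht(\rho)\geq2^{-n}\kk$ on $X_k$. There are effective constants $m_\gamma$, depending only on $\Sigma$ and $\gamma\in\pi_1\Sigma$, such that each $\rho$ has a $\Gamma$-translate $\rho'$ with $|\tr\rho'(\gamma)|\leq2(2\Ht(\rho))^{m_\gamma}$ for all $\gamma$. In particular, integral points of bounded height form finitely many orbits.
\end{lemma}

\begin{proof}
We have $\|M_e^{-1}\|=\|M_e\|\geq1$, and the trace along a loop is at most twice the product of the norms along it. When $n>0$ the boundary circuits together traverse each edge twice, which gives the first claim. There is a finite computable list of spines up to isotopy and $\Gamma$. Choose $\rho'$ so that a spine in this list realizes the height within a factor $2$, and let $m_\gamma$ bound the number of edges needed to represent $\gamma$ in each listed spine. The last claim holds because finitely many traces determine a point.
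\end{proof}

Points with finite image are unitary, so they have height $1$.

\section{Nets on surfaces}\label{s3}

In this section and in Sections \ref{s41}--\ref{s43}, we allow any compact connected oriented $\Sigma$ with $N=-\chi(\Sigma)\geq1$. We fix a homomorphism $\rho:\pi_1\Sigma\to\Lambda$ with boundary traces $k$, whose image $H\leq\bar\Lambda$ is not unipotent. Among semisimple representations into $\Lambda$, this excludes only the central ones.

\subsection{Taut nets}
\begin{definition}
A \emph{net} is a finite graph $G\subset\Sigma$, together with a $\rho$-equivariant map $f$ to $\HH$ from its preimage $\tilde G$ in the universal cover, sending edges to possibly constant geodesic segments. Lengths are measured through $f$. We require that
\begin{enumerate}
\item each $c_i$ with $k_i=\pm2$ is contained in $G$ and has length at most $1$;
\item each other $c_i$ is disjoint from $G$;
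\item each component of $\Sigma\setminus G$, called a \emph{face}, is an open disk or a collar of a boundary curve.
\end{enumerate}
We write $|G|$ for the total length, and $L(\rho)$ for its infimum over all nets.
\end{definition}

Nets exist, because the vertices of a parabolic boundary curve can be placed deep in its horoball. We subdivide edges and insert edges of length zero freely. Condition (1) ensures that every collar face has hyperbolic or elliptic monodromy.

Three operations do not increase length: deleting an edge between a disk face and a different face, deleting a leaf, and erasing a bivalent vertex and straightening. Call $G$ \emph{taut} if none of them applies and $|G|<L(\rho)+\epsilon$. Taut nets exist. The faces of a taut net are either all collars or a single disk. So $-\chi(G)\leq N+1$, and $G$ has at most $6N$ edges.

If we attach collars to the boundary curves contained in $G$ and apply the same operations, we get a spine of length at most $|G|$. For each vertex choose a lift $v$ and $t_v\in\SL_2(\R)$ with $t_v(i)=f(v)$. An edge from $v$ to $\gamma v'$ then has matrix $M=t_v^{-1}\rho(\gamma)t_{v'}$ and length $d(i,Mi)=\log\|M\|^2$. Therefore
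\begin{equation}\label{HtL}
\log\Ht(\rho)\leq L(\rho).
\end{equation}

\subsection{Long polygons}
\begin{lemma}\label{polygon}
Let a closed geodesic polygon in $\HH$, possibly degenerate or self-intersecting, have sides $S_0,\dots,S_{m-1}$, with $m\geq3$. Suppose that $T>0$ and
$$\sum_{j\geq1}|S_j|>|S_0|+4mT+6m/\epsilon.$$
Then the interiors of two different sides other than $S_0$ contain unit speed segments $\sigma,\sigma'$ of length $T$, one following the orientation of the polygon and one opposing it, with $d(\sigma(t),\sigma'(t))\leq\epsilon$ for all $t$.
\end{lemma}

\begin{proof}
Triangulate the abstract polygon by diagonals, realized as geodesics. Consider a corner of a triangle, with angle $\theta$, adjacent side lengths $b,c$ and opposite side length $a$. Put $t_0=(b+c-a)/2$. For $0<t<t_0$, pair the two points at distance $t$ from the corner. We have
$$\sin^2(\theta/2)=\frac{\sinh(b-t_0)\sinh(c-t_0)}{\sinh b\sinh c}\leq e^{-2t_0},$$
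so these points are at distance at most $2\sinh t\sin(\theta/2)\leq e^{t-t_0}$. The integral of this distance is at most $1$ for each corner. Apart from its vertices, each triangle has at most three unpaired points.

Following the pairings across diagonals leads from a point $x$ of the polygon to a point $\iota x$ on a different side, because the dual graph is a tree. This fails only at the $m$ vertices and at no more than $3(m-2)$ further points. On each of the at most $4m$ remaining intervals, $\iota$ is an orientation-reversing isometry into a side. Moreover $\int d(x,\iota x)\,dx\leq6m$.

Discard the points with $x\in S_0$, with $\iota x\in S_0$, or with $d(x,\iota x)>\epsilon$. A set of measure greater than $4mT$ remains, so one interval retains measure greater than $T$. The function $d(x,\iota x)$ is convex on that interval, so the retained part is a segment.
\end{proof}

\subsection{Tubes}
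\begin{definition}
A \emph{tube} in a net $G$ is an edge $s\not\subset\partial\Sigma$ of a subdivision of $G$, with bivalent endpoints, together with a curve $a$ which meets $G$ only in one transverse crossing of $s$. We require that the monodromy of $a$, based at a lift $\tilde s$, moves every point of $f(\tilde s)$ by at most $1/2$. The tube is \emph{central}, \emph{parabolic} or \emph{separating} when $a$ is.
\end{definition}

A subsegment of a tube is a tube. By Lemma \ref{elts}(1), a tube of length greater than $1$ is central or parabolic. Tubes are the only obstruction to the bound we want.

\begin{proposition}\label{main}
If $T\geq2$ and a taut net $G$ has no tube of length $T$, then
$$|G|\leq\log\kk+CNT.$$
\end{proposition}

\begin{proof}
Let $F$ be a face with $m$ sides. If $F$ is a disk, its boundary develops to a closed polygon. We add a side $S_0$ of length zero and put $\ell_F=0$. If $F$ is a collar with monodromy $\gamma$, put $\ell_F=\ell(\gamma)$. Its boundary circuit develops to a $\gamma$-periodic path. The geodesic joining the ends of one period lies within $m$ of that period. By Lemma \ref{elts}(2), the path therefore contains a point $x$ with $d(x,\gamma x)\leq\ell_F+2m+2$. We close up the period starting at $x$ by the side $S_0=[\gamma x,x]$.

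We claim that this polygon has no segments $\sigma,\sigma'$ as in Lemma \ref{polygon}. Suppose it has. As $T>1$, neither lies in $\partial\Sigma$. Since they run in opposite directions around $F$, we can join $\sigma(t)$ to $\sigma'(t)$ by disjoint arcs sweeping out a rectangle in $F$. Each arc has length at most $\epsilon$ when added as an edge.

If the initial parts of $\sigma$ and $\sigma'$ of length $3\epsilon$ have disjoint interiors in $G$, add the arcs at $t=0$ and $t=3\epsilon$, and delete $\sigma((0,3\epsilon))$. The deletion merges a rectangular face with a different face. So we obtain a net which is shorter by at least $\epsilon$, contradicting tautness.

Otherwise $\sigma$ and $\sigma'$ lie on the two sides of one edge. The boundary of $F$ traverses these sides in opposite directions, because $\Sigma$ is oriented. So in $G$ the segment $\sigma'$ is a shift of $\sigma$ by less than $3\epsilon$. An arc across the rectangle then closes up to a curve which crosses $G$ once, and whose monodromy moves every point of $\sigma$ by at most $4\epsilon$. Thus $\sigma$ is a tube of length $T$. This proves the claim.

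By Lemma \ref{polygon}, the perimeter of $F$ is at most $\ell_F+CmT$. The perimeters sum to at least $2|G|-n$, and the numbers of sides sum to at most $12N$. Finally, $\sum_F\ell_F\leq2\log\kk$ by Lemma \ref{elts}(1).
\end{proof}

\section{Descent along tubes}\label{s4}

\subsection{Overview}\label{s41}
We bound the tubes of a taut net by cutting along a tube, moving its two ends, and joining them again. Put $\omega=0$ if $\rho$ has no cuspidal pair, and $\omega=n+\log w(\rho)$ otherwise.

Let $s$ be a tube with curve $a$. Fix a lift, and identify $s$ with its image $[y_1,y_2]\subset\HH$. Remove the interior of an annulus around $a$ which meets $G$ exactly in $s$. This leaves a surface $\Sigma'$ with new boundary curves $a_i$ through $y_i$. Let $\Sigma_i$ be the component containing $a_i$, so that $\Sigma_1=\Sigma_2$ if $a$ is nonseparating. The graph
$$G'=(G\cap\Sigma')\cup a_1\cup a_2$$
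is a net on each component. Let $\tilde\Sigma_i$ be the lift of $\Sigma_i$ containing the end $y_i$ of the lifted tube, let $H_i\leq H$ be its monodromy group, and put $Y_i=f(\tilde G'\cap\tilde\Sigma_i)$. This set is connected, is $H_i$-invariant, and contains $y_i$.

If $a$ separates, then $H=\langle H_1,H_2\rangle$. Otherwise $H=\langle H_1,b\rangle$, where $b$ is the monodromy of a deck transformation carrying $\tilde\Sigma_2$ to $\tilde\Sigma_1$. In that case $bH_2b^{-1}=H_1$ and $bY_2=Y_1$.

Let $u$ be the monodromy of $a$. Regard $a_i$ as a loop joined to the rest of $G'$ by a \emph{stem} of length zero. If $x$ is the image of the stem, then the loop has length $d(x,ux)$. We use two moves, neither of which changes the number or types of the faces.
\begin{itemize}
\item \emph{Sliding.} Drag the foot of the stem along the boundary of its face, letting $x$ follow the image of the foot. Only the length of the loop changes.
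\item \emph{Crossing.} Suppose that the foot lies on an edge not in $\partial\Sigma'$. Insert a segment of length zero there, and reroute it around the other side of $a_i$. The stem now lies on the other side of the edge, and the length has grown by $d(x,ux)$.
\end{itemize}

\begin{lemma}\label{reglue}
If $s$ is a central tube in any net $G$, then
$$L(\rho)\leq|G|-|s|+d(Y_1,Y_2).$$
\end{lemma}

\begin{proof}
Here $u$ acts trivially, so both moves are free and leave $Y_1$ and $Y_2$ unchanged. By crossing edges near the vertices, a foot can follow any path in $G\cap\Sigma_i$. Traversing $a_1$ or $a_2$ has no effect on the image of a path. So we can move the two stems to arbitrary points of $Y_1$ and $Y_2$. Joining the loops by an arc across the annulus gives a net on $\Sigma$.
\end{proof}

\subsection{Parabolic tubes}\label{s42}
\begin{lemma}\label{lower}
If $s$ is a parabolic tube in a taut net and neither $H_i$ is unipotent, then $|s|\leq6$.
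\end{lemma}

\begin{proof}
We have $s\subset B_u$. Cutting divides one face into a disk and a face of the original type. So $G'$ has at most two disk faces, and if it has two then it has no other faces.

By Lemma \ref{elts}(3), some point of $G'\cap\Sigma_1$ has thick image, and so does some point on the boundary circuit of every collar face. Hence such a point lies on the face containing the stem of $a_1$, or on an adjacent face. Move the foot towards this point, with at most one crossing, and stop when $x$ first reaches $\partial B_u$. The crossing costs at most $1$, and the loop ends with length at most $1$. Then do the same for $a_2$.

Both stems now map to $\partial B_u$. An arc across the annulus, with a suitable number of twists, joins the loops with length at most $1$. The resulting net on $\Sigma$ has length at most $|G|-|s|+5$, and tautness gives the claim.
\end{proof}

\begin{lemma}\label{rose}
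Let $s$ be a separating tube in a taut net.
\begin{enumerate}
\item If $H_2$ is trivial, then $|s|<\epsilon$.
\item If $v\in H_1\cup H_2$ is parabolic, $H_2$ fixes the center of $B_v$, and $y_1\in\overline{B_v}$, then $|s|\leq2+\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), map all of $\tilde G\cap\tilde\Sigma_2$ to $y_1$ and extend equivariantly.

For (2), we replace $s$ and $G\cap\Sigma_2$ by an edge from $y_1$ to a \emph{rose}. The rose consists of a vertex in $\Sigma_2$, a standard pair of loops for each handle, and the boundary curves of $\Sigma$ lying in $\Sigma_2$, each joined to the vertex by an arc. All these arcs are mapped to one point $x$. The group $H_2$ is trivial or infinite cyclic, and the mapping class group of a one-holed surface is transitive on primitive integral cohomology classes. So we can choose the handle loops so that at most one of them, say $\beta$, has nontrivial image in $H_2$.

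We choose $x$ in $\overline{B_v}$ and in the closed horoball of every parabolic boundary curve of $\Sigma$ in $\Sigma_2$. If there is at most one such curve, take $x=y_1$. Indeed, a single such curve has the monodromy of $a$ up to inversion, so it has length at most $1/2$. If there are several, then $\rho$ has a cuspidal pair. We obtain $x$ by moving $y_1$ a distance $\log w(\rho)$ towards the center of $B_v$, and each boundary curve has length at most $1$. In either case the new edges other than $\beta$ have total length at most $1/2+\omega$.

It remains to bound the contribution of $\beta$ by $1$. If $\Sigma_2$ contains no parabolic boundary curve of $\Sigma$ and $v\in H_2$, then $v$ is a power of the monodromy of $\beta$, so $\beta$ has length at most $1$. Otherwise let $v'$ be the monodromy of such a boundary curve, or $v'=v\in H_1$ if there is none. A parallel copy of the loop paired with $\beta$ makes $\beta$ a central tube. The ends of this tube lie on one horocycle in $\overline{B_{v'}}$, and $v'$ belongs to the monodromy group of its complement. By Lemma \ref{reglue}, we may count $\beta$ with length at most $1$. Thus $L(\rho)\leq|G|-|s|+3/2+\omega$.
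\end{proof}

\begin{corollary}\label{para}
In a taut net, every parabolic tube has length at most $6+\omega$. If $\rho$ is incompressible, the same holds for every tube.
\end{corollary}

\begin{proof}
Let $s$ be parabolic, so that $u\in H_1\cap H_2$. If $s$ is nonseparating, then the conjugate groups $H_i$ are not unipotent. Otherwise they and $b$ would fix the center of $B_u$, and $H$ would be unipotent. So Lemma \ref{lower} applies unless $s$ separates and has a unipotent side, and then Lemma \ref{rose}(2) applies with $v=u$. If $\rho$ is incompressible, Lemma \ref{rose}(1) covers all central tubes.
\end{proof}

\subsection{Central tubes}\label{s43}
\begin{proposition}\label{central}
Let $K=CN(1+\omega)$, with $C$ sufficiently large. If a taut net has a central tube $s$ with $|s|>4K$, then $H$ has infinite covolume and $|s|\leq4K+4r(H)$.
\end{proposition}

\begin{proof}
Some point of $G$ has thick image, by Lemma \ref{elts}(3). Replace $s$ by a subtube of at least half its length which does not have this point in its interior. Write $T=|s|>2K$. If $s$ is nonseparating, each $Y_i$ now contains a thick point. If $s$ is separating, each $H_i$ is nontrivial by Lemma \ref{rose}(1). Lemma \ref{reglue} and tautness give
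\begin{equation}\label{short}
d(Y_1,Y_2)\geq T-\epsilon,\qquad\text{hence}\quad d(p,Y_i)\geq d(p,y_i)-\epsilon\quad\text{for }p\in s.
\end{equation}
We shall verify the hypotheses of Lemma \ref{ping}.

\smallskip
\emph{Step 1: for each parabolic $v\in H_1\cup H_2$, the segment $I=s\cap\overline{B_v}$ has length at most $2+\omega$.}

Write $I=[p_1,p_2]$, with $p_i$ the end nearer to $y_i$. Suppose that one of the $Y_i$, say $Y_2$, lies in $B_v$. Then $s$ is separating, and $H_2$ fixes the center of $B_v$ because horoballs with different centers are disjoint. The claim follows from Lemma \ref{rose}(2), applied to the subtube $[p_1,y_2]$.

Otherwise there are points $z_i\in\partial B_v$ with $d(z_i,Y_i)\leq d(p_i,y_i)$. Indeed, take $z_i=p_i$ unless $p_i=y_i\in B_v$, in which case the connected set $Y_i$ meets $\partial B_v$. Since $v$ preserves one of the $Y_i$, we can arrange $d(z_1,z_2)\leq1$. Then $d(Y_1,Y_2)\leq T-|I|+1$, and \eqref{short} gives $|I|\leq1+\epsilon$.

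\smallskip
\emph{Step 2: let $W_i$ be the closed convex hull of $Y_i$. The segment of $s$ within distance $1$ of $W_i$ has length $t_i\leq CN(1+\omega)$.}

The set $W_i$ is the hull of at most $CN$ orbits of vertices under $H_i$, a discrete group with at most $N+2$ generators. If $W_i$ has interior, then $H_i\backslash W_i$ is a convex orbifold of finite area. Its boundary is compact, and is geodesic except for corners at images of vertices. Its orbifold Euler characteristic is at least $-N-1$, by Schreier's index bound applied to a torsion-free subgroup of finite index. By Gauss--Bonnet, its area is at most $CN$.

Let $p\in s$ satisfy $3\leq d(p,y_i)\leq t_i$ and lie in no $B_v$ with $v\in H_i$. Choose $q\in W_i$ within $1$ of $p$. Then $d(q,Y_i)>1$ by \eqref{short}. The directions from $q$ to $Y_i$ form an arc. This arc has angle at least $\pi$, since otherwise a geodesic would separate $q$ from $Y_i$. So $W_i$ contains a half-disk of radius $1/16$ centered at $q$.

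Parabolic elements of $H_i$ move $q$ by at least $e^{-2}>1/8$. By Lemma \ref{elts}(4), the image of the half-disk in $H_i\backslash W_i$ has area at least $1/C$. On the half-disk, the invariant function $d(\cdot,Y_i)$ is within $2$ of $d(p,y_i)$. Thus points $p$ at mutual distance at least $5$ give disjoint images. By Step 1, every subsegment of $s$ of length $3+\omega$ contains a point outside all the horoballs of $H_i$. Comparing areas proves the claim.

\smallskip
\emph{Step 3: construction of the half-planes.}

Choose the constant in $K$ so that $K\geq t_i+\omega+13$. Let $m_i\in s$ be at distance $K$ from $y_i$. Let $D_i$ be the closed half-plane bounded by the perpendicular to $s$ at $m_i$ and not containing $y_i$. These half-planes cover $\HH$, and their boundaries are at distance $T-2K$.

Let $W_i^+$ be the closed $6$-neighborhood of $W_i$, and let $q_i$ be the projection of $m_i$ to it. By Lemma \ref{convex}, the projection of $D_i$ to $W_i^+$ lies within $\delta=2/\sinh(\omega+7)$ of $q_i$. Note that $2\delta<e^{-4-\omega}$. Consider the triangle formed by $y_i$, $m_i$ and the projection of $m_i$ to $W_i$. One side contains $q_i$, and another lies in $W_i$. So $q_i$ is within $1$ of a point $x_i\in[y_i,m_i]$, and $d(x_i,y_i)\geq5$.

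Suppose that $D_i$ meets $hD_i$ for some $1\neq h\in H_i$. Projecting a common point gives $d(q_i,hq_i)<e^{-4-\omega}$. So $h$ is not hyperbolic. It is not elliptic, since its fixed point would lie in $W_i$. It is not parabolic, since $q_i$ has depth at most $3+\omega$ in $B_h$ by Step 1. Hence the $H_i$-translates of $D_i$ are disjoint.

Finally, suppose that $s$ is nonseparating and that $D_1$ meets $hbD_2$ with $h\in H_1$. Since $hbW_2^+=W_1^+$, projection gives $d(x_1,hbx_2)\leq3$. Consider the subtube $[y_1,x_2]$. Its first set $Y$ contains $hbx_2$, and its second contains $x_2$. But
$$d(hbx_2,x_2)\leq3+d(x_1,x_2)\leq d(y_1,x_2)-2,$$
which contradicts Lemma \ref{reglue} and tautness.

Lemma \ref{ping} now shows that $H$ has infinite covolume and that $T-2K\leq2r(H)$. The original tube had length at most $2T$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s44}

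\begin{proof}[Proof of Theorem \ref{t2}]
The lower bound is in Lemma \ref{north}. For the upper bounds we may assume that $\rho$ has infinite image in some $\Lambda$. Since $\rho$ is inflexible, $\omega=0$. If $\rho$ is incompressible, the tubes of a taut net have length at most $6$ by Corollary \ref{para}. Otherwise $H$ is a lattice, and they have length at most $CN$ by Corollary \ref{para} and Proposition \ref{central}. Apply Proposition \ref{main} and \eqref{HtL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The number $w(\rho)$ and the conjugacy class of $H_\rho$ under $\PGL_2(\R)$ are $\Gamma$-invariant, which gives one direction. For any real point, the results just used give
$$\log\Ht(\rho)\leq\log\kk+CN^2(1+\omega)+CN\,r(H_\rho).$$
The other direction follows from Lemma \ref{north}.
\end{proof}

Let $a$ be a curve with central monodromy, and let $h\in\SL_2(\C)$. We define the \emph{reglued} representation $\rho_h$ as follows. If $a$ separates, conjugate $\rho|\Sigma_2$ by $h$. Otherwise keep $\rho|\Sigma_1$ and replace $b$ by $bh^{-1}$. The boundary traces do not change.

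\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion follows from Theorem \ref{t2} and Lemma \ref{north}. Let $\rho$ be flexible.

Suppose first that $\rho$ has a cuspidal pair, on a pair of pants $P$. Then $\dd=1$. We may take $\rho$ with values in $\SL_2(\Z)$, and with
$$\rho(\gamma_j)=\eta_j\begin{bmatrix}1&m_j\\0&1\end{bmatrix},\qquad\eta_j=\pm1,\quad j=1,2,$$
on the two boundary loops generating $\pi_1P$. Replace $(m_1,m_2)$ by $(m_1+t,m_2-t)$, and leave $\rho$ unchanged off $P$. This defines a polynomial family $\rho^t$ in $X_k$, integral for $t\in\Z$. The integer
$$\gcd\{\tr\rho^t(\gamma_1\gamma)-\eta_1\tr\rho^t(\gamma):\gamma\in\pi_1\Sigma\}$$
is a $\Gamma$-invariant of $\rho^t$. Each term is $\pm(m_1+t)$ times the lower left entry of $\rho^t(\gamma)$. By semisimplicity of $\rho$, this entry is nonzero for some loop $\gamma$ off $P$. So for $t\neq-m_1$ the invariant is a nonzero multiple of $m_1+t$, and it takes infinitely many values.

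Suppose now that $\rho$ is compressible along $a$, and that $H\leq\bar\Lambda$ has infinite covolume. As $H$ is finitely generated, its limit set is not the whole circle. So some closed half-plane $D$ has pairwise disjoint $H$-translates. As $\bar\Lambda$ is a lattice, there is a hyperbolic $h\in\Lambda$ with both fixed points in the open arc at infinity of $D$. Choose disjoint half-planes $D^+,D^-\subset D$, bounded by perpendiculars to the axis of $h$, around its attracting and repelling fixed points.

For large $j$, the half-planes $D_1=D^+$ and $D_2=h^jD^-$ satisfy the hypotheses of Lemma \ref{ping} for the monodromy group of $\rho_{h^j}$. In the nonseparating case this uses $(bh^{-j})D_2=bD^-$. The distance between their boundaries tends to infinity with $j$, and hence so does the invariant $r$ of the monodromy group. Thus the integral points $\rho_{h^j}$ meet infinitely many orbits. Together with $\rho$, they lie in the image of the one-dimensional torus containing $h$.
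\end{proof}

\section{Applications}\label{s5}

We use the following fact about quaternion orders (see \cite{Vo} and \cite[Section 5.1]{W1}). If $\dd>1$ and $x,y\in\Lambda$ do not commute, then they generate an order of reduced discriminant $|\tr[x,y]-2|$. This is a nonzero multiple of $\dd$, so
\begin{equation}\label{disc}
\dd\leq|\tr[x,y]-2|.
\end{equation}

\subsection{Small integral points}
\begin{lemma}\label{diam}
The thick points of $\Lambda\backslash\HH$ form a set of diameter at most $C\log(2\dd)$.
\end{lemma}

\begin{proof}
This is clear if $\dd=1$. Otherwise the quotient is compact, and we use the standard expansion argument. The first nonzero Laplace eigenvalue is at least $3/16$, by Selberg's theorem \cite{Se} and the Jacquet--Langlands correspondence \cite{JL}. Let $V(t)$ be the area of the ball of radius $t$ about a point, and suppose that $V(t+1)$ is at most half the total area. Take the function which is $1$ on the ball of radius $t$ and decreases linearly to $0$ at radius $t+1$. Its energy is at most $V(t+1)-V(t)$, and its squared $L^2$ distance to the constants is at least $V(t)/2$. So $V(t+1)\geq(1+3/32)V(t)$. By Lemma \ref{elts}(4), $V(1)\geq1/C$. Hence every ball of radius $C\log(2\dd)$ covers more than half the area.
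\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take an integral point, which we may assume has values in some $\Lambda$. We first arrange that
\begin{equation}\label{dbound}
\log\dd\leq C(N+\log\kk).
\end{equation}
Suppose that $\dd>1$, so that there are no parabolic elements. Cut $\Sigma$ along a maximal family of disjoint, nonisotopic essential curves with central monodromy. The restriction to each piece is incompressible. If all the restrictions are abelian, conjugate each into $\SL_2(\Z)$ by Lemma \ref{arith} and glue them again. This reduces us to $\dd=1$. Otherwise, by Corollary \ref{para} and Proposition \ref{main}, a nonabelian piece has a spine of length at most $\log\kk+CN$. Two of the generators determined by a spanning tree do not commute. Each traverses every edge at most twice, so \eqref{disc} gives \eqref{dbound}.

Now consider all homomorphisms $\rho:\pi_1\Sigma\to\Lambda$ with boundary traces $k$, and all their nets. Choose $\rho$ and a taut net $G$ with $|G|$ less than the overall infimum plus $\epsilon$. If $H$ is unipotent, the character of $\rho$ is central and has height $1$. Otherwise we bound the length of a central or parabolic tube $s$.

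Suppose that $s$ separates and $H_2$ is unipotent. Then $\rho|\Sigma_2$ is the product of a sign character and a homomorphism to a cyclic group of unipotent matrices. Keep the sign character. Replace the second factor by one which has the same value on $a$, and which is trivial on the handles and on all but at most one of the boundary curves of $\Sigma$ in $\Sigma_2$. The boundary traces are unchanged, and a rose at $y_1$ now has length at most $1/2$. So $|s|\leq1$. All other parabolic tubes have length at most $6$, by the proof of Corollary \ref{para}.

Let $s$ be one of the remaining central tubes, and let $h\in\Lambda$. Replacing $f$ by $hf$ on $\tilde\Sigma_2$ gives a net for $\rho_h$. By Lemma \ref{reglue} and the choice of $G$, we get $|s|\leq d(Y_1,hY_2)+\epsilon$. If $s$ is nonseparating, take $h=b$. If it is separating, both $Y_i$ contain thick points, so $|s|\leq C\log(2\dd)$ by Lemma \ref{diam}.

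Proposition \ref{main} and \eqref{dbound} give $L(\rho)\leq CN(N+\log\kk)$. Since $H$ is discrete and not unipotent, $\rho$ is semisimple, and \eqref{HtL} completes the proof.
\end{proof}

\subsection{Class numbers of closed surfaces}
\begin{proof}[Proof of Theorem \ref{t5}]
Nondegenerate points are incompressible. So it suffices to bound the number of incompressible orbits from above, and the number of nondegenerate orbits from below.

\smallskip
\emph{Upper bound.} There are finitely many conjugacy classes of finite subgroups of $\SL_2(\C)$ with integer traces. So at most $C^g$ integral points have finite image. Let $\rho$ be incompressible, with infinite image in $\Lambda$. Then $\dd>1$. Otherwise $\pi_1\Sigma$ would act without a fixed point on the tree of $\PSL_2(\Z)=\Z/2*\Z/3$. The preimage of the edge midpoints under a transverse equivariant map would then contain an essential curve with central monodromy. This makes $\rho$ compressible, because a side with central monodromy contains a nonseparating curve.

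A taut net for $\rho$ is a spine of length at most $Cg$, by Corollary \ref{para} and Proposition \ref{main}. As before, \eqref{disc} gives $\dd\leq C^g$. Up to $\Gamma$, a spine is determined by a plane tree with at most $8g$ edges and a pairing of $4g$ of its leaves. So there are at most $C^gg^{2g}$ choices for $\Lambda$, the spine, and a rooted spanning tree.

Fix these choices and a maximal $1$-separated subset of $\HH$. Move the vertices of a lift of the tree to nearest points of this subset, and bound the new length of each edge by an integer $l_e$. We can take $\sum l_e\leq Cg$, which leaves $C^g$ choices for the $l_e$. By Lemma \ref{elts}(4), the quotient $\Lambda\backslash\HH$ is covered by $C\dd$ unit disks. So, after an initial conjugation in $\Lambda$, the root has $C\dd$ possible positions. Each tree edge leaves at most $Ce^{l_e}$ positions for the next vertex. Each other edge leaves at most $Ce^{l_e}$ choices for the corresponding generator in $\Lambda$, again by Lemma \ref{elts}(4). These data determine $\rho$, and there are at most $C^g$ of them.

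\smallskip
\emph{Lower bound.} Take $\dd=26$. The prime $13$ splits in $\Q(\sqrt{-1})$ and in $\Q(\sqrt{-3})$, so $\bar\Lambda$ is torsion-free. It has covolume $4\pi$, so it is a surface group of genus $2$, and it lifts to $\Lambda$. Each subgroup of index $m=g-1$ gives a Fuchsian integral point for $\Sigma$. This point has no parabolic or central essential curve and no reducible pair of pants. It is therefore nondegenerate, by \cite[Theorem 1.1]{W2}.

There are $(m-1)!\,m!$ pairs of permutations of $m$ letters whose first entry is an $m$-cycle. By Cauchy--Schwarz, there are at least $((m-1)!\,m!)^2/m!$ ordered choices of two such pairs with equal commutators. Each gives a transitive action of $\bar\Lambda$. So $\bar\Lambda$ has at least $(m-1)!\,m!\geq C^{-g}g^{2g}$ subgroups of index $m$.

It remains to show that at most $C^g$ of them are conjugate in $\PGL_2(\R)$ to a given one $H$. Taking powers of two standard generators, we find noncommuting $x,y\in H$ which move $i\in\HH$ by at most $Cg$. Suppose that $tHt^{-1}\leq\bar\Lambda$. After multiplying $t$ on the left by an element of $\bar\Lambda$, we have $d(i,ti)\leq C$. There are then at most $C^g$ possibilities for $(txt^{-1},tyt^{-1})\in\bar\Lambda^2$, and this pair determines $t$. Each $\bar\Lambda$-conjugacy class contains at most $m$ of the subgroups, which proves the claim.
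\end{proof}

\begin{remark}
These Fuchsian points show that the factor $C^N$ in Theorem \ref{t2} is needed. A framed spine develops into hyperbolic three-space with length $\sum\log\|M_e\|^2$, and projection to $\HH$ does not increase length. The projected boundary of its disk face encloses signed area $\pm2\pi N$. This area is the integral of $dx/y$, a form of norm $1$, along a path traversing each edge twice. Hence $\Ht(\rho)\geq e^{\pi N}$.
\end{remark}

\end{document}
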